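\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\intR}{\int_{-\infty}^{\infty}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Young's spectral large sieve inequality for symmetric-squares. Each modulus in the Kuznetsov formula is treated on its own, using an elementary bound for the norm of a finite matrix. The argument also replaces the factor $(NT)^{\varepsilon}$ by a power of $\log N$.
\end{abstract}

\title[The large sieve for symmetric-squares]{A short proof of the spectral large sieve inequality for symmetric-squares}
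\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Notation and motivation}
Let $\{u_j\}$ be a basis of Hecke--Maass cusp forms for $SL_2(\mz)$. Write $1/4+t_j^2$ (with $t_j>0$) for the Laplace eigenvalue of $u_j$ and $\lambda_j(n)$ for its Hecke eigenvalues, and put $w_j=\mathrm{Res}_{s=1}L(s,u_j\otimes u_j)$. For the Eisenstein series the corresponding quantities are $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$ and $w_t=|\zeta(1+2it)|^2$. Throughout the paper,
\[
1\le \Delta\le T,\qquad N\ge 1,
\]
vectors ${\bf a}=(a_n)$ are supported on $N\le n\le 2N$, and $|{\bf a}|^2=\sum_n|a_n|^2$. The large sieve problem for symmetric-squares is to estimate $\mathcal M=\mathcal M_0+\mathcal M_\infty$, where
\begin{align*}
\mathcal M_0(\Delta,T,N)&=\max_{|{\bf a}|=1}\sum_{T\le t_j\le T+\Delta}w_j^{-1}\Big|\sum_n a_n\lambda_j(n^2)\Big|^2,\\
\mathcal M_\infty(\Delta,T,N)&=\max_{|{\bf a}|=1}\int_T^{T+\Delta}w_t^{-1}\Big|\sum_n a_n\tau_{it}(n^2)\Big|^2dt.
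\end{align*}

If one forgets that the eigenvalues are taken at squares, then the $GL_2$ spectral large sieve \cite{DI,Jutila} gives $\mathcal M\ll(\Delta T+N^2)(NT)^\varepsilon$. For very large $N$ one does better with duality and Rankin--Selberg theory, as in the work of Duke and Kowalski \cite{DK}, Thorner and Zaman \cite{TZ}, and Jung and Lee \cite{JL}. Young \cite{Young} obtained a bound that improves on both approaches in a wide intermediate range. His proof rests on the evaluation of a family of multiplicative character sums, and Qi \cite{Qi} later used the same evaluations to prove an analog over $\mz[i]$. Our purpose is to give a simpler proof of Young's bound, in which these sums never arise.

\subsection{Statements of results}
The following is \cite[Theorem 1.2]{Young}, except that it has $\log^3(2N)$ in place of $(NT)^\varepsilon$.

\begin{mytheo}\label{thm:main}
With an absolute implied constant,
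\begin{equation}\label{eq:main}
\mathcal M(\Delta,T,N)\ll \log^3(2N)
\begin{cases}
\Delta T+T^{1/2}N,\qquad &N\le T,\\
\Delta N+N^{3/2},\qquad &T\le N\le T^2,\\
N^2/T,\qquad &T^2\le N.
\end{cases}
\end{equation}
\end{mytheo}

As in \cite{Young}, the three cases come from enlarging $\Delta$ in a single estimate.

\begin{myprop}\label{prop:main}
With an absolute implied constant,
\begin{equation}\label{eq:propmain}
\mathcal M(\Delta,T,N)\ll \Delta T+\Big(\Delta N+\frac{N^2}{\Delta}\Big)\log^3(2N).
\end{equation}
\end{myprop}

\subsection{Sketch of proof of Proposition \ref{prop:main}}
Write $e_c(x)=e^{2\pi ix/c}$, and set
\begin{equation}\label{eq:Kdef}
K_c(m,n)=S(m^2,n^2;c)\,e_c(2mn),\qquad U=T/\Delta .
\end{equation}
The Kuznetsov formula produces a diagonal term $O(\Delta T)$ and, for each $c\ge1$, a quadratic form with kernel $c^{-1}K_c(m,n)G(4\pi mn/c)$, for a certain function $G$. We view $K_c$ as a $c\times c$ matrix. For an odd prime $c$ it is, up to diagonal factors, a product of three discrete Fourier transforms. It follows that $\|K_c\|\le c$ for square-free $c$, and the square-full part of $c$ can be handled trivially.

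We write $G(x)$ as an integral of powers $x^s$, essentially over $|\mathrm{Im}(s)|\ll U$. The weight has size at most about $\Delta$ near $\mathrm{Re}(s)=0$, and $1/T$ near $\mathrm{Re}(s)=1$. Using the better of the two lines, together with a mean value estimate for Dirichlet polynomials, we find that a square-free modulus $c$ contributes at most about
\[
\frac1c\,(N+cU)\min\Big(\Delta,\frac{N^2}{cT}\Big)\le\frac1c\Big(\Delta N+\frac{N^2}{\Delta}\Big).
\]
Moving both lines slightly to the right makes the sum over $c$ converge.

\subsection{Remarks on earlier work}
We follow \cite{Young} in applying the Kuznetsov formula, in joining the phase $e_c(2mn)$ to the Kloosterman sum, in separating variables by a Mellin transform, and in enlarging $\Delta$ at the end. Estimating such bilinear forms one modulus at a time goes back to Deshouillers and Iwaniec \cite[Proposition 3]{DI}. The additive Fourier transform of $K_c$ was computed by Khan and Young \cite[Section 5]{KY} for use in Poisson summation, and our identity \eqref{eq:factor} is the prime case of their calculation in inverted form. The integral representation \eqref{eq:Hcosh} is a standard tool; see \cite{JM}, for example.

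Our main observation is that \eqref{eq:factor} is a matrix factorization, and that the resulting norm bound is all the arithmetic one needs. Young instead expands $K_c$ into Dirichlet characters so as to apply the large sieve over all $c$ at once. Giving up the average over $c$ only costs a term $\Delta N$, which is present in \eqref{eq:propmain} in any case. In return, we avoid the reduction to $(mn,c)=1$ by the Selberg identity, the separate evaluations for primitive, trivial and semi-primitive characters, and the large sieve with divisibility conditions. On the archimedean side, an exact Mellin formula and the derivative tests take the place of the asymptotic expansion of the Bessel transform, the dyadic partition, the stationary phase analysis, and the truncation of the sum over $c$. No result of \cite{Young} or \cite{KY} is assumed, nor is any large sieve inequality.

\section{Preliminaries}

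\subsection{The Kuznetsov formula}
\begin{myprop}[Kuznetsov; see {\cite[Theorem 16.3]{IK}}]\label{prop:Kuz}
Let $h$ be even and holomorphic on a strip $|\mathrm{Im}(t)|\le\frac12+\delta$, with $h(t)\ll(1+|t|)^{-2-\delta}$ there, where $\delta>0$. There are absolute constants $\alpha,\beta>0$ such that for all $m,n\ge1$,
\begin{multline*}
\alpha\sum_j w_j^{-1}\lambda_j(m)\lambda_j(n)h(t_j)+\beta\intR w_t^{-1}\tau_{it}(m)\tau_{it}(n)h(t)\,dt\\
=\frac{\delta_{m=n}}{\pi^2}\intR h(t)\,t\tanh(\pi t)\,dt+\sum_{c=1}^\infty\frac{S(m,n;c)}{c}H\Big(\frac{4\pi\sqrt{mn}}{c}\Big),
\end{multline*}
where
\[
H(x)=\frac i\pi\intR\frac{J_{2it}(x)-J_{-2it}(x)}{\sinh(\pi t)}\,h(t)\,t\tanh(\pi t)\,dt.
\]
\end{myprop}

For $x>0$ and real $t$, the Mehler--Sonine formula \cite[\S6.21]{Watson} gives
\[
\frac{J_{2it}(x)-J_{-2it}(x)}{\sinh(\pi t)}=\frac{4}{\pi i}\int_0^\infty\cos(x\cosh v)\cos(2tv)\,dv.
\]
By one integration by parts, the range $v\ge R\ge1$ contributes $O_x((1+|t|)e^{-R})$. When $h$ decays rapidly we may therefore interchange the integrals, and obtain
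\begin{equation}\label{eq:Hcosh}
H(x)=\frac4{\pi^2}\int_0^\infty\cos(x\cosh v)\intR h(t)\,t\tanh(\pi t)\cos(2tv)\,dt\,dv.
\end{equation}

\subsection{Some classical analysis}
We always write $s=\sigma+ir$. Stirling's formula implies
\begin{equation}\label{eq:Stirling}
|\Gamma(-s)|\,e^{\pi|r|/2}\ll|r|^{-\sigma-1/2}\qquad(0\le\sigma\le2,\ |r|\ge1).
\end{equation}
For $\mathrm{Re}(z)>0$ we have $e^{-z}=\frac1{2\pi i}\int_{(-1)}\Gamma(-s)z^s\,ds$. Move the contour past $s=0$ and $s=1$, and then let $z\to-iu$, using \eqref{eq:Stirling} and dominated convergence. This yields the absolutely convergent integral
\begin{equation}\label{eq:Cahen}
e^{iu}-1-iu=\frac1{2\pi i}\int_{(\sigma)}\Gamma(-s)e^{-\pi is/2}u^s\,ds\qquad(u>0,\ 1<\sigma<2).
\end{equation}

We also use the two derivative tests \cite[Lemmas 4.2 and 4.4]{Titchmarsh}. Let $\theta$ be real and smooth on an interval $I$, and let $\lambda>0$. If $\theta'$ is monotone and $|\theta'|\ge\lambda$, then $\int_Ie^{i\theta(v)}dv\ll\lambda^{-1}$. If $|\theta''|\ge\lambda$, then $\int_Ie^{i\theta(v)}dv\ll\lambda^{-1/2}$.

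The last tool is a standard mean value estimate for a single modulus (compare \cite{Gallagher}).

\begin{mylemma}\label{lemma:meanvalue}
For $c\ge1$ and any ${\bf b}=(b_n)$ supported on $[N,2N]$,
\[
\intR\ \sum_{\nu\bmod c}\Big|\sum_{n\equiv\nu\bmod c}b_nn^{ir}\Big|^2\frac{dr}{1+(r/U)^2}\ll\Big(U+\frac Nc\Big)|{\bf b}|^2.
\]
\end{mylemma}

\begin{proof}
The left side equals $\pi U\sum_{m\equiv n\bmod c}b_m\overline{b_n}\,e^{-U|\log(m/n)|}$. Since $|\log(m/n)|\ge|m-n|/(2N)$ and $2|b_mb_n|\le|b_m|^2+|b_n|^2$, this is at most
\[
\pi U|{\bf b}|^2\sum_{\ell\in\mz}e^{-Uc|\ell|/(2N)}\ll U\Big(1+\frac N{cU}\Big)|{\bf b}|^2.\qedhere
\]
\end{proof}

\section{Structural steps}

\subsection{Reduction}\label{section:reduction}
We choose $h$ so that the inner integral in \eqref{eq:Hcosh} is explicit. Normalize the Fourier transform by $\widehat g(t)=\intR g(v)e^{2itv}dv$. Fix a smooth, even, nonzero function $V_0\ge0$ supported on $[-\frac12,\frac12]$, and let $V=V_0*V_0$. Then $V$ is supported on $[-1,1]$, and $\widehat V=(\widehat{V_0})^2$ is entire, rapidly decaying in horizontal strips, nonnegative on $\mr$, and positive on $[-1,1]$. Define real, even functions
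\begin{equation}\label{eq:fdef}
f_0(v)=V(\Delta v)\cos(2Tv),\qquad f_1=T^{-2}(f_0''-f_0),\qquad f=T^{-2}f_1''.
\end{equation}
They are $O(1)$ and supported on $|v|\le1/\Delta\le1$. The operator $\frac{d^4}{dv^4}-\frac{d^2}{dv^2}$ annihilates $1$ and $\cosh v$, so integration by parts over $\mr$ shows that
\begin{equation}\label{eq:moments}
\int_0^1f(v)\,dv=\int_0^1f(v)\cosh v\,dv=0.
\end{equation}
Now take
\[
h(t)=\frac{\Delta T\widehat f(t)}{t\tanh(\pi t)}=\frac{2t(4t^2+1)}{T^3\tanh(\pi t)}\Big[\widehat V\Big(\frac{t-T}{\Delta}\Big)+\widehat V\Big(\frac{t+T}{\Delta}\Big)\Big].
\]
This function is even, holomorphic and rapidly decaying on $|\mathrm{Im}(t)|\le\frac34$. Moreover $h\ge0$ on $\mr$, and $h\gg1$ on $[T,T+\Delta]$. By Fourier inversion, the inner integral in \eqref{eq:Hcosh} is $\pi\Delta Tf(v)$. Hence the diagonal term in Proposition \ref{prop:Kuz} is $\pi^{-1}\Delta Tf(0)\delta_{m=n}$, and
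\begin{equation}\label{eq:Gdef}
H(x)=\frac4\pi\mathrm{Re}\big(e^{ix}G(x)\big),\qquad\text{where}\qquad G(x)=\Delta T\int_0^1e^{ix(\cosh v-1)}f(v)\,dv.
\end{equation}

Since $\lambda_j(n)$ and $\tau_{it}(n)$ are real, the maxima defining $\mathcal M_0$ and $\mathcal M_\infty$ are attained at real vectors. For real ${\bf a}$, apply Proposition \ref{prop:Kuz} to the pair $(m^2,n^2)$, multiply by $a_ma_n$, and sum over $m$ and $n$. Kloosterman sums are real, so positivity and \eqref{eq:Gdef} give
\begin{equation}\label{eq:reduction}
\mathcal M(\Delta,T,N)\ll\Delta T+\sup_{|{\bf a}|=1}\sum_{c=1}^\infty|\mathcal B_c|,\qquad
\mathcal B_c=\frac1c\sum_{m,n}a_ma_nK_c(m,n)\,G\Big(\frac{4\pi mn}c\Big),
\end{equation}
with $K_c$ as in \eqref{eq:Kdef}.

\subsection{Finite Fourier analysis}
Regard $K_c$ as a matrix indexed by $m,n\in\mz/c\mz$, and let $\|\cdot\|$ denote the $\ell^2$ operator norm. Let $q(c)$ be the square-full part of $c$, that is, the product of the prime powers $p^k\,\|\,c$ with $k\ge2$.

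\begin{mylemma}\label{lemma:matrix}
For all $c\ge1$ we have $\|K_c\|\le c\,q(c)^{1/2}$.
\end{mylemma}

\begin{proof}
For an additive character $\psi$ of $\mz/c\mz$ of exact order $c$, put
\[
K_\psi(m,n)=\sumstar_{x\bmod c}\psi(xm^2+2mn+\overline xn^2)=\sumstar_{x\bmod c}\psi\big(\overline x(xm+n)^2\big),
\]
where $x$ runs over the units. The choice $\psi=e_c$ gives $K_c$. By the Chinese remainder theorem, $K_\psi$ is the tensor product of matrices of the same type with moduli $p^k\,\|\,c$, and its norm is the product of their norms. So it is enough to prove that $\|K_\psi\|\le c^{3/2}$ for all $c$, and that $\|K_\psi\|\le c$ for prime $c$.

Let $E=(\psi(2mn))_{m,n}$. The $(m,n)$ entry of $E^*E$ is $c$ if $2m\equiv2n\pmod c$ and $0$ otherwise, so $\|E\|^2=c\gcd(2,c)$. The term of $K_\psi$ indexed by $x$ is obtained by multiplying $E$ on each side by a unitary diagonal matrix. Therefore
\[
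\|K_\psi\|\le\varphi(c)\sqrt{c\gcd(2,c)}\le c^{3/2}.
\]
For $c=2$ the middle expression equals $2$, as required.

Now let $c=p$ be an odd prime. Let $\chi$ be the Legendre symbol and $\gamma=\sum_{\ell\bmod p}\psi(-\ell^2)$, so that $|\gamma|=\sqrt p$. Completing the square gives $\gamma\,\psi(\overline xu^2)=\chi(x)\sum_{\ell}\psi(2\ell u-x\ell^2)$ for $p\nmid x$. With $u=xm+n$, we get
\[
\gamma K_\psi(m,n)=\sum_{\ell\bmod p}\ \sum_{x\bmod p}\chi(x)\,\psi(2mx\ell-x\ell^2+2\ell n).
\]
The term $\ell=0$ vanishes, because $\sum_x\chi(x)=0$. In the other terms substitute $k=x\ell$, so that $\chi(x)=\chi(k)\chi(\ell)$. Thus, for all $m$ and $n$,
\begin{equation}\label{eq:factor}
\gamma K_\psi(m,n)=\sum_{k,\ell\bmod p}\psi(2mk)\,\chi(k)\,\psi(-k\ell)\,\chi(\ell)\,\psi(2\ell n).
\end{equation}
This says that $\gamma K_\psi=EDFDE$, where $D=\mathrm{diag}(\chi(k))$ and $F=(\psi(-k\ell))_{k,\ell}$. Since $\|D\|=1$ and $\|E\|=\|F\|=|\gamma|=\sqrt p$, we conclude that $\|K_\psi\|\le p$.
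\end{proof}

\subsection{Archimedean Mellin analysis}
Call a function $g$ a \emph{packet} if $g(v)=\sum_\pm g_\pm(v)e^{\pm2iTv}$, where the $g_\pm$ are smooth on $\mr$, are supported on $|v|\le1/\Delta$, and satisfy $g_\pm^{(j)}\ll_j\Delta^j$ for all $j\ge0$, uniformly in $\Delta$ and $T$. Because $1\le\Delta\le T$, the operations
\begin{equation}\label{eq:operations}
g\mapsto T^{-1}g'\qquad\text{and}\qquad g\mapsto\Delta\tanh(v/2)\,g
\end{equation}
take packets to packets. In particular $f_0$, $f_1$ and $f$ are packets. Put
\[
y=y(v)=\cosh v-1,\qquad M_g(s)=\int_0^1y^sg(v)\,dv.
\]
Then $M_g$ is holomorphic for $\sigma>0$, and $y'/y=\coth(v/2)$.

\begin{mylemma}\label{lemma:packet}
If $g$ is a packet, then uniformly for $0<\sigma\le2$,
\[
M_g(s)\ll\frac{(1+|r|)^{1/2}}{T}\Big(1+\frac{|r|}U\Big)^{-3}.
\]
\end{mylemma}

\begin{proof}
The phase $\theta(v)=\pm2Tv+r\log y$ satisfies
\[
\theta'(v)=\pm2T+r\coth(v/2),\qquad\theta''(v)=-\frac{r\coth^2(v/2)}{2\cosh^2(v/2)}.
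\]
Split $(0,1]$ into two intervals, one possibly empty, according to the size of $|r|\coth(v/2)$. Where this is at most $T$, the derivative $\theta'$ is monotone and $|\theta'|\ge T$. Where it exceeds $T$, we have $|\theta''|\gg T^2/|r|$. The derivative tests thus give $\int_Ie^{i\theta(v)}dv\ll(1+|r|)^{1/2}/T$ for every interval $I\subseteq(0,1]$. On $[0,1]$ the function $y^\sigma$ is increasing and at most $1$, so the supremum and total variation of $y^\sigma g_\pm$ are $O(1)$. Partial integration yields
\begin{equation}\label{eq:vdC}
M_g(s)\ll(1+|r|)^{1/2}/T.
\end{equation}
This suffices when $|r|\le U$. Next, since $y^s=s^{-1}\tanh(v/2)(y^s)'$, integration by parts gives
\[
M_g(s)=-\frac Us\,M_{g^*}(s),\qquad\text{where}\qquad g^*=T^{-1}\big(\Delta\tanh(v/2)\,g\big)'.
\]
By \eqref{eq:operations}, $g^*$ is again a packet. When $|r|>U$, apply this identity three times and then use \eqref{eq:vdC}.
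\end{proof}

\begin{mylemma}\label{lemma:Mellin}
Let $0<\eta\le\frac12$. There is a function $\Phi$ such that for $x>0$ and $\sigma\in\{\eta,1+\eta\}$,
\begin{equation}\label{eq:GMellin}
G(x)=\frac1{2\pi i}\int_{(\sigma)}\Phi(s)x^s\,ds,
\end{equation}
and on these two lines
\begin{equation}\label{eq:Phibound}
\Phi(s)\ll\frac{\eta^{-1}A_\sigma}{1+(r/U)^2},\qquad\text{where}\qquad A_\eta=\Delta,\quad A_{1+\eta}=\frac1T.
\end{equation}
\end{mylemma}

\begin{proof}
By \eqref{eq:moments} we may replace $e^{ixy}$ by $e^{ixy}-1-ixy$ in \eqref{eq:Gdef}. Then \eqref{eq:Cahen} and Fubini's theorem give \eqref{eq:GMellin} for $\sigma=1+\eta$, with
\[
\Phi(s)=\Delta T\,\Gamma(-s)e^{-\pi is/2}M_f(s).
\]
Again by \eqref{eq:moments}, we have $M_f(1)=0$, so $\Phi$ is holomorphic for $0<\sigma<2$. By \eqref{eq:Stirling} and Lemma \ref{lemma:packet}, the contour may be moved to $\sigma=\eta$.

On both lines $\Gamma(-s)e^{-\pi is/2}\ll\eta^{-1}(1+|r|)^{-\sigma-1/2}$, the factor $\eta^{-1}$ accounting for the nearby pole. For $\sigma=\eta$, the bound \eqref{eq:Phibound} now follows at once from Lemma \ref{lemma:packet}. For $\sigma=1+\eta$, we use $f=T^{-2}f_1''$ and integrate by parts twice. The boundary terms at $v=0$ vanish since $\sigma>1$. From $(y')^2=y(y+2)$ and $y''=y+1$ we get $(y^s)''=s^2y^s+s(2s-1)y^{s-1}$, whence
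\[
M_f(s)=T^{-2}\big(s^2M_{f_1}(s)+s(2s-1)M_{f_1}(s-1)\big).
\]
Applying Lemma \ref{lemma:packet} to $f_1$, we find
\[
\Phi(s)\ll\frac{\Delta(1+|r|)}{\eta T^2}\Big(1+\frac{|r|}U\Big)^{-3}\le\frac{\Delta U}{\eta T^2}\Big(1+\frac{|r|}U\Big)^{-2}.
\]
Since $\Delta U=T$, this proves \eqref{eq:Phibound}.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}

\subsection{Proof of Proposition \ref{prop:main}}
Let $|{\bf a}|=1$, and take $\eta=1/\log(8N)$, so that $\eta<\frac12$ and $N^\eta\ll1$. Let $\sigma\in\{\eta,1+\eta\}$. Insert \eqref{eq:GMellin} into the definition of $\mathcal B_c$ in \eqref{eq:reduction}, and sort $m$ and $n$ into residue classes. This gives
\[
\mathcal B_c=\frac1{2\pi ic}\int_{(\sigma)}\Phi(s)\Big(\frac{4\pi}c\Big)^s\sum_{\mu,\nu\bmod c}K_c(\mu,\nu)z_\mu(s)z_\nu(s)\,ds,\qquad z_\nu(s)=\sum_{n\equiv\nu\bmod c}a_nn^s.
\]
By Lemma \ref{lemma:matrix}, the sum over $\mu$ and $\nu$ has absolute value at most $c\,q(c)^{1/2}\sum_\nu|z_\nu(s)|^2$. Hence \eqref{eq:Phibound} and Lemma \ref{lemma:meanvalue}, with $b_n=a_nn^\sigma$, imply
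\[
\mathcal B_c\ll\frac{q(c)^{1/2}}{\eta c}\,A_\sigma\Big(\frac{N^2}c\Big)^\sigma(N+cU).
\]
Choosing the better value of $\sigma$ for each $c$, we obtain
\begin{equation}\label{eq:Bcbound}
\mathcal B_c\ll\frac{q(c)^{1/2}}{\eta\,c^{1+\eta}}(N+cU)\min\Big(\Delta,\frac{N^2}{cT}\Big)\le\frac{q(c)^{1/2}}{\eta\,c^{1+\eta}}\Big(\Delta N+\frac{N^2}\Delta\Big).
\end{equation}
Every $c$ can be written as $dk^2\ell^3$ with $k^2\ell^3=q(c)$, so
\[
\sum_{c=1}^\infty\frac{q(c)^{1/2}}{c^{1+\eta}}\le\zeta(1+\eta)\,\zeta(1+2\eta)\,\zeta(3/2)\ll\eta^{-2}.
\]
Summing \eqref{eq:Bcbound} over $c$ and returning to \eqref{eq:reduction} gives \eqref{eq:propmain}. \qed

\subsection{Enlarging the interval}
Let $\Delta'=\min\big(T,\ \Delta+N(T+N)^{-1/2}\big)$. Then $\Delta\le\Delta'\le T$, and
\[
\Delta'(T+N)\le\Delta(T+N)+N(T+N)^{1/2},\qquad\frac{N^2}{\Delta'}\le\frac{N^2}T+N(T+N)^{1/2}.
\]
Since $\mathcal M$ is nondecreasing in $\Delta$, Proposition \ref{prop:main} with $\Delta'$ in place of $\Delta$ yields
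\[
\mathcal M(\Delta,T,N)\ll\Big(\Delta(T+N)+N(T+N)^{1/2}+\frac{N^2}T\Big)\log^3(2N).
\]
The expression in parentheses is $O(\Delta T+T^{1/2}N)$ for $N\le T$, and $O(\Delta N+N^{3/2})$ for $T\le N\le T^2$. For $N\ge T^2$ it is $O(N^2/T)$, because $\Delta\le T$. This proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000), 1--39.

\bibitem{Gallagher} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

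\bibitem{JL} J. Jung and M. Lee, \emph{Linnik problem for Maass--Hecke cuspforms and effective multiplicity one theorem}, arXiv:2502.16046.

\bibitem{Jutila} M. Jutila, \emph{On spectral large sieve inequalities}, Funct. Approx. Comment. Math. 28 (2000), 7--18.

\bibitem{JM} M. Jutila and Y. Motohashi, \emph{Uniform bound for Hecke $L$-functions}, Acta Math. 195 (2005), 61--115.

\bibitem{KY} R. Khan and M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu 22 (2023); arXiv:2009.08419.

\bibitem{Qi} Z. Qi, \emph{Symmetric square large sieve for $\mathrm{PSL}_2(\mz[i])\backslash\mathrm{PSL}_2(\mathbb C)$ and prime geodesic theorem for $\mathrm{PSL}_2(\mz[i])\backslash\mathbb H^3$}, arXiv:2407.17959.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. 378 (2021).

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

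\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Young} M. P. Young, \emph{On the spectral large sieve inequality for symmetric-squares}, Forum Math. 35 (2023), doi:10.1515/forum-2022-0229; arXiv:2205.07754.

\end{thebibliography}

\end{document}
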